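# Isotropic vortex tangles of prescribed density in trapped Bose-Einstein condensates via icosahedral laser imprinting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantitative studies of quantum turbulence call for vortex tangles with no preferred direction. We show that a short flash of blue-detuned light with icosahedral symmetry converts the ground state of a harmonically trapped condensate into a tangle of arbitrarily large, prescribed line density. In a single realisation, its velocity statistics and projected vortex lengths are initially the same in every direction, to any required accuracy. At all later times the angular momentum is exactly zero, the statistics along the three Cartesian axes coincide exactly, and every projected length lies between 43% and 54% of the total. These results are derived analytically from the full Gross-Pitaevskii equation, for any repulsive interaction strength.

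---

Isotropic flow is the reference state in the theory of classical turbulence. It plays the same role in quantum fluids, whose vorticity is confined to lines of fixed circulation [1]. Isotropy also enters the measurements: the vortex line density of an atomic Bose-Einstein condensate (BEC) is inferred from the vortices crossing a thin slice, by a formula which assumes that they are randomly oriented [2].

A trapped condensate is small, so one cannot count on a long cascade to erase the directions singled out by the forcing. It is therefore natural to ask whether the forcing itself can guarantee isotropy, along all directions and without averaging over experimental runs. Our main result is a protocol which does so, together with a proof that it works.

Tangles have been produced experimentally by oscillating the trap [3] and by letting a strongly excited gas relax in a box [2]. In simulations they also arise from rotation about two axes [4]. An isotropic momentum distribution has been seen to emerge in wave turbulence driven along one axis [5]. Closest to the present work, Allen, Parker, Proukakis and Barenghi [6] simulated a Gaussian laser beam following a figure-eight path. They obtained a few vortices whose velocity distributions and projected lengths approximately agreed along $x$, $y$ and $z$. In all these cases isotropy is observed or assumed for particular parameters.

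Light can also write vortices directly, by phase imprinting [7], by diffraction from a helical grating [8], or by driving internal transitions with fields which contain nodal rings or knots [9,10]. On the mathematical side, the Gross-Pitaevskii equation has solutions with arbitrarily knotted vortices if the initial state may be chosen freely [11]. Nersesyan [12] recently proved that, in a periodic box, real potentials can steer any nowhere-vanishing state arbitrarily close to any other in Sobolev norms. States containing vortex lines fall outside that theorem.

In this paper we show that one pulse of a scalar potential reproduces an arbitrary vortex configuration in any bounded region, starting from the ground state. The pulse encodes both the phase and the density of the target, and expels the atoms which would otherwise fill the cores. We apply it to a disordered pattern with icosahedral symmetry. The disorder gives isotropy to arbitrary accuracy when the tangle is created, and the symmetry limits the anisotropy throughout its decay.

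We describe the condensate by the Gross-Pitaevskii equation in trap units ($\hbar=m=\omega=1$),

$$
i\partial_t\phi=\left(-\tfrac12\nabla^2+\tfrac12r^2+V_l(\mathbf r,t)+g|\phi|^2-\mu\right)\phi , \tag{1}
$$

where $g\ge0$, $\int|\phi|^2=1$ and $V_l$ is the laser potential. The gas starts in the ground state $\phi_0$, a positive, spherically symmetric Schwartz function. Our potentials are piecewise continuous in time, with bounded spatial derivatives of all orders. Schwartz initial data then give a unique global Schwartz solution, which depends continuously on the data over finite times [13,14].

Measurements are made in a centred ball $B$ of radius $R_c$ and volume $|B|$. The velocity is $\mathbf v=\mathrm{Im}(\nabla\phi/\phi)$. For a unit vector $\mathbf n$, let $F_{\mathbf n}(v)$ be the fraction of $B$ in which $\mathbf n\cdot\mathbf v\le v$; its derivative is the velocity probability density function (PDF). Vortex lines consist of the zeros of $\phi$ at which $\boldsymbol\Omega=\nabla\mathrm{Re}\,\phi\times\nabla\mathrm{Im}\,\phi\ne0$, and their tangent is $\mathbf T=\boldsymbol\Omega/|\boldsymbol\Omega|$. Their length in $B$ is $L$, and the projected length is $L_{\mathbf n}=\int|\mathbf n\cdot\mathbf T|\,dl$.

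Our result is the following. For every $\epsilon>0$ there is a number $\Lambda(\epsilon)$, independent of $g$, such that for any line density $\mathcal L\ge\Lambda/R_c^2$ there is a flash $V_l\ge0$ of finite duration with four properties. The first three hold over a time interval after the flash, and the fourth holds at all times.

(i) For all $\mathbf n$ and $v$,

$$
\left|F_{\mathbf n}(v)-\int_{-\infty}^vP\right|<\epsilon,\qquad P(v)=\frac{\pi\mathcal L}{2(\pi\mathcal L+v^2)^{3/2}} . \tag{2}
$$

(ii) For all $\mathbf n$,

$$
\left|\frac{L}{\mathcal L|B|}-1\right|<\epsilon,\qquad\left|\frac{L_{\mathbf n}}L-\frac12\right|<\epsilon . \tag{3}
$$

(iii) The cores are thin: $|\phi|^2/\phi_0^2$ is within $\epsilon$ of 1 outside a fraction $\epsilon$ of $B$.

(iv) The linear and angular momenta vanish. The distributions of $v_x$, $v_y$ and $v_z$ are identical and even, and $L_x=L_y=L_z$. The directions of $\mathbf v$ and $\mathbf T$ have exactly isotropic moments up to fifth order. Whenever $0<L<\infty$,

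$$
0.430<\sqrt{\frac5{27}}\le\frac{L_{\mathbf n}}L\le\frac{1+\sqrt5}6<0.540\quad\text{for all }\mathbf n . \tag{4}
$$

To define the flash, let $\mathbf e_1,\dots,\mathbf e_6$ be unit vectors along the cyclic permutations of $(0,\pm1,\gamma)$, where $\gamma=(1+\sqrt5)/2$. These are the five-fold axes of an icosahedron, whose group of 60 rotations we call $I$. The target state is $\phi_0h$, where $h$ is any smooth, compactly supported complex function with $|h|<1$. We set

$$
\theta=S+2\arg\left(1+he^{-iS}\right),\qquad S=a\sum_{j=1}^6\cos(K\mathbf e_j\cdot\mathbf r), \tag{5}
$$

with $a,K>0$, and apply

$$
V_l=\frac{6a+\pi-\theta}{\Delta t}\quad\text{for }-\Delta t<t<0 . \tag{6}
$$

Since $1+he^{-iS}$ has positive real part, $\theta$ is smooth and single-valued even where the target has vortices, and $V_l\ge0$. Equation (5) is a phase-only hologram. The idea of shaping an amplitude by diffracting away its unwanted part comes from optics [15].

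Let $\Phi$ be the solution of Eq. (1) with $V_l=0$ and $\Phi(0)=\phi_0h$. We first establish that, up to a constant phase,

$$
\lim_{a\to\infty}\lim_{K\to\infty}\lim_{\Delta t\to0}\phi=\Phi , \tag{7}
$$

uniformly with all spatial derivatives on compact subsets of $\mathbb R^3\times(0,\pi)$. The condensate thus follows the nonlinear evolution of the target for half a trap period. Convergence of derivatives is essential, because an error which is small only in mean square can carry any number of extra vortices.

The limit $\Delta t\to0$ is the usual impulse approximation (see also Ref. [16]). Write $V_l=D/\Delta t$ and $\psi=e^{i\lambda D}\phi$, with $\lambda=1+t/\Delta t\in[0,1]$. Then $\psi$ obeys Eq. (1) with $V_l$ removed and $\nabla$ replaced by $\nabla-i\lambda\nabla D$. Consider the norms

$$
\|\psi\|_{(N)}=\sum_{|\alpha|+|\alpha'|\le N}\|\mathbf r^\alpha\partial^{\alpha'}\psi\|_2,\qquad N\ge2 .
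$$

The linear operator is Hermitian, and its commutators with $\mathbf r^\alpha\partial^{\alpha'}$ are controlled by this norm uniformly in $\lambda$. Hence $\|\psi\|_{(N)}$ grows at a rate at most $C(\|\psi\|_{(N)}+\|\psi\|_{(N)}^3)$, with $C$ independent of $\Delta t$. It stays bounded during a short pulse, and the equation then bounds $\|\partial_t\psi\|_{(N-2)}$. The pulse therefore multiplies the state by $e^{-iD}$, with an error $O(\Delta t)$ in each of these norms. By continuous dependence we may take $\phi(0)=\phi_0e^{i\theta}$.

The phase (5) is chosen so that

$$
\phi_0e^{i\theta}=\phi_0\,\frac{h+e^{iS}}{1+h^*e^{iS}}=\phi_0h+\sum_{m\ge1}b_me^{imS},\qquad b_m=\phi_0(1-|h|^2)(-h^*)^{m-1}. \tag{8}
$$

Because $\max|h|<1$, each derivative of $b_m$ decays exponentially with $m$. In terms of Bessel functions,

$$
e^{imS}=\sum_{\mathbf l\in\mathbb Z^6}\ \prod_{j=1}^6 i^{l_j}J_{l_j}(ma)\,e^{iKl_j\mathbf e_j\cdot\mathbf r}. \tag{9}
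$$

The identity $\sum_l(1+l^2)J_l^2(x)=1+x^2/2$ and the Cauchy-Schwarz inequality give $\sum_l|J_l(x)|\le2(1+x)$. Introduce the Wiener norm $\|u\|_W=(2\pi)^{-3}\int|\hat u|$, which is at most $C\|u\|_{H^2}$ and is unchanged by multiplication by a plane wave. Then

$$
\|\phi(0)\|_W\le\|\phi_0h\|_W+64\sum_{m\ge1}(1+ma)^6\|b_m\|_W\equiv M<\infty , \tag{10}
$$

and $M$ does not depend on $K$.

Since $\gamma$ is irrational, $\sum_jl_j\mathbf e_j$ vanishes only for $\mathbf l=0$. All other terms in Eq. (9) oscillate ever faster as $K\to\infty$. By the Riemann-Lebesgue lemma, $\phi(0)$ converges weakly in $L^2$ to

$$
u_a=\phi_0h+\sum_{m\ge1}J_0^6(ma)\,b_m . \tag{11}
$$

The bound $J_0^2(x)\le2/(\pi x)$ shows that $u_a-\phi_0h=O(a^{-3})$ in every norm $\|\cdot\|_{(N)}$.

We must now show that the diffracted atoms leave no trace through the nonlinearity. Energy conservation does not help, since their energy diverges with $K$. We combine instead a Wiener-norm estimate, as used in Refs. [12,17], with the smoothing of localised data [18]. For $|t-t_0|<\pi/2$, the lens transformation [13]

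$$
\phi=e^{i\mu t}c^{-3/2}e^{-isr^2/2}\,w(\mathbf r/c,s),\qquad c=\cos(t-t_0),\quad s=\tan(t-t_0),
$$

turns Eq. (1) with $V_l=0$ into

$$
i\partial_sw=-\tfrac12\nabla^2w+g\sqrt{1+s^2}\,|w|^2w . \tag{12}
$$

We use it twice. All the bounds which follow are independent of $K$.

First take $t_0=0$. The Wiener norm is submultiplicative, dominates the maximum norm, and is conserved by free propagation. For $0\le s\le1$, Eq. (12) therefore gives

$$
\|w(s)\|_W\le M+\sqrt2\,g\int_0^s\|w\|_W^3\,ds' .
$$

It follows that $\|w\|_W\le2M$ as long as $12gM^2s\le1$. Thus $\|\phi\|_\infty$ is bounded on a fixed interval $[0,t_*]$.

Next take $t_0=\pi/2$, which covers $0<t<\pi$. Direct differentiation gives

$$
\|\partial^\alpha w\|_2=\|(\mathbf r\cos t+i\sin t\,\nabla)^\alpha\phi\|_2 .
$$

As $t\to0$ this tends to $\|\mathbf r^\alpha\phi_0\|_2$, whatever phase was imprinted. We also have $\sqrt{1+s^2}\,\|w\|_\infty^2\,ds=\|\phi\|_\infty^2\,dt$. The product estimate $\||w|^2w\|_{H^N}\le C_N\|w\|_\infty^2\|w\|_{H^N}$ and Gronwall's inequality then yield

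$$
\|w\|_{H^N}\le C_N\exp\left(C_N\,g\int_0^t\|\phi\|_\infty^2\,dt'\right). \tag{13}
$$

Every Sobolev norm of $w$ is therefore bounded up to $t_*$.

Between $t_*$ and any $t_1<\pi$, the variable $s$ covers a finite range. The energy $E=\frac12\int(|\nabla w|^2+g\sqrt{1+s^2}\,|w|^4)$ obeys $|dE/ds|\le E/2$, so $\|w\|_{H^1}$ and $\|w\|_4$ stay bounded there. On an $s$-interval of length $\delta$, let $X$ be the norm of $w$ in $L^{8/3}_sW^{1,4}$. The Strichartz estimate for the admissible pair $(8/3,4)$ [14], with Hölder's inequality, gives

$$
X\le C\sup\|w\|_{H^1}+C\delta^{1/4}\left(\sup\|w\|_4^2\right)X .
$$

This bounds $X$ for a fixed small $\delta$, and finitely many such intervals cover the range. Since $W^{1,4}\subset L^\infty$ in three dimensions, the integral in Eq. (13) is bounded up to $t_1$. So are all Sobolev norms of $w$, and hence so is $\|\phi\|_\infty$.

All spatial derivatives of $\phi$, and by Eq. (1) their time derivatives, are now bounded on compact subsets of $\mathbb R^3\times(0,\pi)$. By the Arzelà-Ascoli theorem, any sequence $K\to\infty$ has a subsequence along which $\phi$ converges there with all spatial derivatives. Write Eq. (1) as

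$$
\phi(t)=U(t)\phi(0)-ig\int_0^tU(t-t')\,|\phi|^2\phi(t')\,dt' ,
$$

where $U$ is the unitary linear propagator. The cubic term is bounded in $L^2$ and converges pointwise for $t'>0$, so it converges weakly. The limit therefore solves the same equation with initial state $u_a$. Solutions bounded in $L^2\cap L^\infty$ are unique, by Gronwall's inequality for their $L^2$ difference, so the whole family converges. Letting $a\to\infty$ in Eq. (11) completes the proof of Eq. (7).

The flash can be assembled from the Gaussian beams used in Ref. [6], with any fixed width $d$. For beams whose axis is perpendicular to a wavevector $\mathbf p$,

$$
\int e^{-|\mathbf r_\perp-\mathbf y|^2/d^2}\left[1+\cos(\mathbf p\cdot\mathbf y+\vartheta)\right]d^2y=\pi d^2\left[1+e^{-p^2d^2/4}\cos(\mathbf p\cdot\mathbf r+\vartheta)\right].
$$

Up to an irrelevant constant, any standing wave is thus a positive superposition of beams. Now $S$ consists of six standing waves, while $\theta-S$ is smooth and compactly supported, so it is a rapidly convergent Fourier integral.

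We replace the integrals, first over $\mathbf p$ and then over $\mathbf y$, by finite Riemann sums. At each stage the sums converge locally uniformly with all derivatives, and each derivative stays uniformly bounded. This suffices for $\phi_0e^{i\theta}$ to converge in every norm $\|\cdot\|_{(N)}$. If $h$ is invariant under $I$, so is $\theta$, and the sums may be averaged over $I$. The phases from successive short pulses add, so it is enough to steer one beam through finitely many positions and directions, accompanied by its 59 rotated images.

We now choose the tangle. Let $\kappa\ge0$ be a smooth radial function supported in the unit ball, with $\int\kappa^2=1$, and put $\sigma^2=\int(\partial_x\kappa)^2$. Let $Z$ be the convolution of $\kappa$ with circular complex Gaussian white noise. Its covariance $\Gamma=\kappa*\kappa$ is non-negative, equals 1 at the origin and vanishes beyond distance 2. We draw one sample and set

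$$
G(\mathbf y)=\frac1{\sqrt{60}}\sum_{R\in I}Z(R\mathbf y),\qquad f=\chi(r)\,G(\mathbf r/\ell),\qquad h=\frac f{\sqrt{|f|^2+\eta^2}} . \tag{14}
$$

Here $\ell=\sigma/\sqrt{\pi\mathcal L}$, $\eta>0$, and $\chi$ is a smooth, compactly supported cutoff equal to 1 on a neighbourhood of $B$. Inside $B$, the target has the same vortices and velocity as $G(\mathbf r/\ell)$.

Almost surely, all zeros of $G$ have $\boldsymbol\Omega\ne0$. To see this, separate the component of the noise along a fixed positive function. This gives $G=\zeta G_1+G_2$, where $G_1>0$ is deterministic and $\zeta$ is a complex Gaussian independent of $G_2$. By Sard's theorem, $-\zeta$ is almost surely a regular value of $G_2/G_1$.

In the variable $\mathbf y$, the ball $B$ has radius $Y=R_c\sqrt{\pi\mathcal L}/\sigma$. We cover it with unit cubes, and call a cube regular if it lies inside the ball, at distance at least 4 from all 31 rotation axes. Only $O(Y^2)$ cubes are not regular. The covariance of $G$ is

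$$
\langle G(\mathbf y)G^*(\mathbf y')\rangle=\sum_{R\in I}\Gamma(\mathbf y-R\mathbf y') . \tag{15}
$$

Every rotation $R\neq1$ in $I$ turns by at least $72^\circ$. For two points of a regular cube this gives $|\mathbf y-R\mathbf y'|\ge4-\sqrt3>2$, so on such a cube $G$ has exactly the statistics of $Z$.

Moreover, $G$ on a cube depends only on the noise within unit distance of its 60 images. Each cube is therefore independent of all but a bounded number of others. The average of a bounded local quantity over the regular cubes then has variance $O(Y^{-3})$, and converges in probability to its mean for $Z$. By truncation, the same holds for any non-negative local quantity of finite mean.

We apply this first to the velocity. At any point, $\zeta_0=Z$ and $\zeta_1=\mathbf n\cdot\nabla Z/\sigma$ are independent standard complex Gaussians. Their ratio $z=\zeta_1/\zeta_0$ has density $\pi^{-1}(1+|z|^2)^{-2}$, and $\mathbf n\cdot\mathbf v=\sqrt{\pi\mathcal L}\,\mathrm{Im}\,z$. Integrating over $\mathrm{Re}\,z$ gives the PDF in Eq. (2), for every $\mathbf n$. This is Rice's distribution for the phase derivative of Gaussian noise [19], and it has the $|v|^{-3}$ tails associated with quantised vortices [20].

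The other cubes fill a vanishing fraction of $B$, so $F_{\mathbf n}(v)$ converges in probability as $Y\to\infty$, with $v$ measured in units of $\sqrt{\pi\mathcal L}$. The convergence is uniform in $\mathbf n$ and $v$. Indeed, the Cartesian components control the volume in which $|\mathbf v|$ is large. Elsewhere, $|\mathbf n\cdot\mathbf v-\mathbf n'\cdot\mathbf v|\le|\mathbf n-\mathbf n'||\mathbf v|$ and the continuity of the limit reduce the claim to finitely many pairs $(\mathbf n,v)$.

Control of all directions is much stronger than agreement along three. A single straight vortex through the trap centre along $(1,1,1)$ has identical, even PDFs for $v_x$, $v_y$ and $v_z$, and also $L_x=L_y=L_z$. Yet its ratio $L_{\mathbf n}/L$ takes every value from 0 to 1.

We turn next to the vortex lengths. By the Kac-Rice formula [21], the mean length of the zero lines of $G$ in a region $Q$ is

$$
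\int_Q\frac{\big\langle\,|\boldsymbol\Omega|\ \big|\ G(\mathbf y)=0\,\big\rangle}{\pi\langle|G(\mathbf y)|^2\rangle}\,d^3y , \tag{16}
$$

and the mean projected length follows on replacing $|\boldsymbol\Omega|$ by $|\mathbf n\cdot\boldsymbol\Omega|$. In a regular cube, $\boldsymbol\Omega$ is independent of $G(\mathbf y)$. It is the cross product of two independent isotropic Gaussian vectors with variance $\sigma^2/2$ per component. Hence $\langle|\boldsymbol\Omega|\rangle=\sigma^2$ and $\langle|\mathbf n\cdot\boldsymbol\Omega|\rangle=\sigma^2/2$, the values known for Gaussian random waves [22]. In the original units, these give length densities $\mathcal L$ and $\mathcal L/2$.

In the other cubes, Eq. (15) gives $\langle|G|^2\rangle\ge1$. Also $|\boldsymbol\Omega|\le|\nabla G|^2/2$, and conditioning cannot increase a Gaussian variance, so the integrand in Eq. (16) is bounded by a constant. These cubes contribute $O(Y^2)$ on average, against a total of order $Y^3$. Thus $L/(\mathcal L|B|)\to1$ and $L_{\mathbf n}/L\to1/2$ in probability. The convergence is uniform in $\mathbf n$ because $|L_{\mathbf n}-L_{\mathbf n'}|\le|\mathbf n-\mathbf n'|L$.

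These limits involve only $Y$. There is therefore a threshold $\Lambda(\epsilon)$ for $\mathcal LR_c^2$ above which, with probability at least $1-\epsilon$, the target satisfies Eqs. (2) and (3) with $\epsilon/2$ in place of $\epsilon$. We fix such a sample. As $\eta\to0$, $|h|\to1$ in $B$ away from the lines, so for small $\eta$ the target also satisfies (iii) with $\epsilon/2$.

All three properties survive small changes of the wavefunction and its first derivatives. The velocity and density change little outside thin tubes around the lines, and no zeros appear there. Inside the tubes, the implicit function theorem shows that the lines and their tangents move little and that no other zeros appear. By Eq. (16), the lines almost surely have zero length on the boundary of $B$, so $L$ and $L_{\mathbf n}$ change little as well.

Since $\Phi(t)\to\phi_0h$ smoothly as $t\to0$, we can choose $\tau$ so that $\Phi$ is as close to the target as required for $\tau\le t\le2\tau$. We then choose $a$, $K$ and $\Delta t$, in that order, according to Eq. (7). This proves (i)–(iii).

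The decay of the tangle is constrained by symmetry. Discrete symmetries have long been imposed on classical turbulent flows [23], and the icosahedron is known to give isotropic tensors of low rank [24]. The flash, the trap and $\phi_0$ are all invariant under $I$, so uniqueness gives $\phi(R\mathbf r,t)=\phi(\mathbf r,t)$ for every $R\in I$ and every $t$. This holds through all reconnections and sound emission. The group contains the cyclic permutations of $x,y,z$ and the half-turns about these axes. These alone make the Cartesian distributions identical and even, make the three lengths equal, and force both momenta to vanish.

The number of $I$-invariant spherical harmonics of degree $j$ is

$$
\tfrac1{60}\left[2j+1+15\chi_j(\pi)+20\chi_j(\tfrac{2\pi}3)+12\chi_j(\tfrac{2\pi}5)+12\chi_j(\tfrac{4\pi}5)\right],
$$

where $\chi_j(\varphi)=\sin[(j+\frac12)\varphi]/\sin(\varphi/2)$. This vanishes for $j=1,\dots,5$. Any invariant distribution of directions therefore has the moments of the uniform distribution up to fifth order. This applies to $\mathbf T$, and to $\mathbf v/|\mathbf v|$ separately within any range of speeds.

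In particular, the length-weighted averages of $q=|\mathbf n\cdot\mathbf T|$ satisfy $\overline{q^2}=1/3$ and $\overline{q^4}=1/5$, while $\bar q=L_{\mathbf n}/L$. Hölder's inequality, $\overline{q^2}\le\bar q^{\,2/3}(\overline{q^4})^{1/3}$, gives the lower bound in Eq. (4). For the upper bound, put $\beta=1/\sqrt5$. For $0\le q\le1$,

$$
\begin{aligned}
0&\ge(q-\beta)^2(q-1)(q+1+2\beta)\\
&=q^4-(1+2\beta+3\beta^2)q^2+2\beta(1+\beta)^2q-\beta^2(1+2\beta).
\end{aligned}
$$

Averaging gives $\bar q\le(1+\sqrt5)/6$, which completes the proof of (iv).

No limit was taken in this last argument, and it applies to any $I$-invariant stirring. For example, (iv) holds exactly, at the parameters of Ref. [6], if the figure-eight beam is accompanied by its rotated images.

Two consequences concern observable quantities. First, $L_{\mathbf n}/|B|$ is the mean number of vortices per unit area crossing slices of $B$ normal to $\mathbf n$. By Eq. (4), estimating the line density as twice this number is in error by less than 14%, at any stage of the decay. Second, the fraction of atoms expelled by the flash in the limit (7) is

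$$
1-\int|\Phi|^2=\int\phi_0^2\,\frac{\eta^2}{|f|^2+\eta^2}\,d^3r .
$$

This becomes arbitrarily small for a wide cutoff and small $\eta$. Since $\Lambda$ is independent of $g$, the result includes the Thomas-Fermi regime of many well-separated vortices. With $R_c\propto\sqrt{2\mu}$ and healing length $\xi=1/\sqrt{2\mu}$, the threshold value of $\mathcal L\xi^2$ falls as $\mu^{-2}$.

The analysis has limitations. We have not estimated the values of $K$ and $\Delta t$ needed for a given accuracy, and the beam powers grow exponentially if $d$ exceeds the finest scale of the hologram. We expect the method to suit dilute gases whose cores can be resolved optically. The expelled atoms are fast, and in an infinitely deep harmonic trap they return after half a period, which is why Eq. (7) stops there. Arbitrary accuracy in all directions is proved only for a short interval, after which (iv) applies. Property (iv) assumes exact symmetry, and a chaotic flow may amplify imperfections. We make no claim about energy spectra or decay laws.

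In conclusion, we have constructed a laser pulse which provably turns the ground state of a trapped BEC into an isotropic vortex tangle. Figure-eight stirring gave numerical evidence of approximate isotropy along three axes for a few vortices. The present protocol gives arbitrarily many vortices, a prescribed line density and a closed-form velocity distribution, with isotropy along every direction at any repulsive interaction strength. It also satisfies the three-axis tests exactly at all times. Since Eq. (7) places no restriction on the shape of the vortices, the same hologram can prepare knots, links or polarised tangles for comparison with the isotropic state.

---

[1] A. S. Bradley, T. W. Neely, X. Yu, and B. P. Anderson, arXiv:2607.22244 (2026).

[2] S. J. Morris *et al.*, arXiv:2604.28191 (2026).

[3] E. A. L. Henn, J. A. Seman, G. Roati, K. M. F. Magalhães, and V. S. Bagnato, Phys. Rev. Lett. **103**, 045301 (2009).

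[4] M. Kobayashi and M. Tsubota, Phys. Rev. A **76**, 045603 (2007).

[5] M. Gałka *et al.*, Phys. Rev. Lett. **129**, 190402 (2022).

[6] A. J. Allen, N. G. Parker, N. P. Proukakis, and C. F. Barenghi, arXiv:1401.7257 (2014).

[7] Ł. Dobrek *et al.*, Phys. Rev. A **60**, R3381 (1999).

[8] K. Staliunas, arXiv:cond-mat/9912268 (1999).

[9] J. Ruostekoski and Z. Dutton, arXiv:cond-mat/0507032 (2005).

[10] F. Maucher, S. A. Gardiner, and I. G. Hughes, arXiv:1512.01012 (2015).

[11] A. Enciso and D. Peralta-Salas, Commun. Math. Phys. **387**, 1111 (2021).

[12] V. Nersesyan, arXiv:2611.29569 (2026).

[13] R. Carles, Commun. Math. Sci. **9**, 937 (2011).

[14] T. Cazenave, *Semilinear Schrödinger Equations* (American Mathematical Society, 2003).

[15] J. P. Kirk and A. L. Jones, J. Opt. Soc. Am. **61**, 1023 (1971); V. Arrizón, U. Ruiz, R. Carrada, and L. A. González, J. Opt. Soc. Am. A **24**, 3500 (2007).

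[16] A. Duca and V. Nersesyan, arXiv:2101.12103 (2021).

[17] R. Carles, E. Dumas, and C. Sparber, SIAM J. Math. Anal. **42**, 489 (2010).

[18] N. Hayashi, K. Nakamitsu, and M. Tsutsumi, J. Funct. Anal. **71**, 218 (1987).

[19] S. O. Rice, Bell Syst. Tech. J. **27**, 109 (1948).

[20] M. S. Paoletti, M. E. Fisher, K. R. Sreenivasan, and D. P. Lathrop, Phys. Rev. Lett. **101**, 154501 (2008).

[21] J.-M. Azaïs and M. Wschebor, *Level Sets and Extrema of Random Processes and Fields* (Wiley, 2009), Chap. 6.

[22] M. V. Berry and M. R. Dennis, Proc. R. Soc. Lond. A **456**, 2059 (2000).

[23] S. Kida, J. Phys. Soc. Jpn. **54**, 2132 (1985).

[24] P. Delsarte, J. M. Goethals, and J. J. Seidel, Geom. Dedicata **6**, 363 (1977); S. Wolfram, J. Stat. Phys. **45**, 471 (1986).
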